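\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Entropy Expansion for Innovation Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compressibility of a continuous-domain innovation process (white L\'evy noise) can be measured by its entropy after quantization in time and amplitude. Ghourchian, Amini and Gohari described the growth of this entropy when the increments are discrete, continuous, or discrete-continuous. We give a short proof of their theorem. Atoms and densities are treated together, as one density with respect to counting plus Lebesgue measure. The discrete and discrete-continuous cases then reduce to a single application of dominated convergence, in which the law at time one supplies the dominating function. The argument needs fewer hypotheses, and it gives an explicit formula for a term that the original theorem bounds only up to constant factors. We also prove the quantization limit of R\'enyi on which the theorem rests.
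\end{abstract}

\section{Introduction}

Entropy gives the cost of describing a discrete source without loss. A real-valued source has to be quantized first, and the cost then grows as the step size $1/m$ shrinks. R\'enyi \cite{Renyi} showed that for a mixture of a discrete and a continuous law this cost is $d\log m$ plus a convergent term, where the \emph{entropy dimension} $d$ is the weight of the continuous part. The same dimension governs almost lossless analog compression \cite{WuVerdu}.

In continuous time, the role of a memoryless source is played by an innovation process \cite{Unser}. Ghourchian, Amini and Gohari \cite{GAG} integrate such a process $X$ over intervals of length $1/n$, quantize the integrals with step size $1/m$, and study the resulting entropy per unit time, $\cH_{m,n}(X)$. Their main theorem \cite[Theorem 6]{GAG} provides functions $m(n)$, $\kappa(n)$ and $\zeta(n)$ such that
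\begin{equation}\label{eq:formC}
\lim_{n\to\infty}\ \sup_{m\geq m(n)}\left|\frac{\cH_{m,n}(X)}{\kappa(n)}-\log m-\zeta(n)\right|=0
\end{equation}
when the integrals are continuous or discrete-continuous, and
\begin{equation}\label{eq:formD}
\lim_{n\to\infty}\ \sup_{m\geq m(n)}\left|\cH_{m,n}(X)-\zeta(n)\right|=0
\end{equation}
when they are discrete. The theorem identifies $\kappa(n)$. It also shows that $\zeta(n)$ is non-increasing in the continuous case and of order $\log n$ in the other two. Fageot, Fallah and Horel \cite{FFH} later revisited the continuous case and related $\zeta(n)$ to the Blumenthal--Getoor index.

Most of the proof in \cite{GAG} is spent on the two cases with atoms, where the discrete and continuous parts of an increment are normalized and estimated separately. We keep the two parts together. In these cases the integral of the noise over $[0,t]$ is, up to a drift, compound Poisson with some rate $\lambda$. Its density $p_t$ with respect to counting plus Lebesgue measure satisfies
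\begin{equation*}
\frac{p_t(x)}{t}\leq \ue^{\lambda}p_1(x),\qquad x\neq0,\quad 0<t\leq1,
\end{equation*}
and the left-hand side converges to the density of the L\'evy measure as $t\to0$. The entropy at time one is finite by assumption, so dominated convergence gives the entropy at small times.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:main} states the theorem, supplements it with explicit choices of $m(n)$ for Poisson and stable noises, and compares the proof with earlier work. The two lemmas that we need are stated in Section \ref{sec:lemmas}, and all proofs are collected in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. We write $\rH$ for discrete entropy and $\rh$ for differential entropy. As in \cite{GAG}, an entropy is called \emph{well-defined} if its sum or integral converges absolutely.

\subsection{Types of Random Variables}

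A random variable is \emph{discrete} if its law is carried by a countable set, \emph{continuous} if it has a Lebesgue density (pdf), and \emph{discrete-continuous} if its law is a proper mixture of the two kinds.

\begin{definition}[Admissible Measures]
A finite measure $P$ on $\bR$ is \emph{admissible} if it is the sum of a discrete and an absolutely continuous measure, either of which may vanish. The mass of the latter is denoted by $d(P)$.
\end{definition}

Let $\cD$ be a countable set containing the atoms of an admissible $P$, and put
\begin{equation*}
\rho=(\text{counting measure on }\cD)+(\text{Lebesgue measure}).
\end{equation*}
Then $P$ has a density $p$ with respect to $\rho$. It equals $P(\{x\})$ for $x\in\cD$, and elsewhere it is the Lebesgue density of the absolutely continuous part. Conversely, every finite measure with a $\rho$-density is admissible.

\subsection{Definition of Entropy}

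Let $\eta(u)=-u\log u$, with $\eta(0)=0$. For $s,u\geq0$ we have
\begin{equation}\label{eq:product}
\eta(su)=s\,\eta(u)+u\,\eta(s).
\end{equation}

\begin{definition}[Entropy of an Admissible Measure]
We set $\rS(P)=\int\eta(p)\ud\rho$. For a random variable $Y$ with law $P$, we write $\rS(Y)=\rS(P)$ and $d(Y)=d(P)$.
\end{definition}

Both quantities are invariant under translation and do not depend on the choice of $\cD$. For discrete $Y$ we have $\rS(Y)=\rH(Y)$, and for continuous $Y$ we have $\rS(Y)=\rh(Y)$. If $Y$ is discrete-continuous, with normalized parts $Y_D$ and $Y_c$ and with $d=d(Y)$, then \eqref{eq:product} gives
\begin{equation}\label{eq:mixed}
\rS(Y)=d\,\rh(Y_c)+(1-d)\rH(Y_D)+\eta(d)+\eta(1-d).
\end{equation}
Here $\rS(Y)$ is well-defined exactly when $\rh(Y_c)$ and $\rH(Y_D)$ are.

\begin{definition}[Amplitude Quantization]
For real $m\geq1$, let $[x]_m=\frac1m\lfloor mx+\frac12\rfloor$. Given a shift $c\in\bR$, the level sets of $x\mapsto[x+c]_m$ are called \emph{cells}, and $I(x)$ is the cell containing $x$. The \emph{quantized density} of an admissible $P$ is
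\begin{equation*}
r(x)=r_{m,c}(x)=
\begin{cases}
P(I(x)), & x\in\cD,\\
m\,P(I(x)), & x\notin\cD.
\end{cases}
\end{equation*}
\end{definition}

Along any sequence of pairs $(m,c)$ with $m\to\infty$,
\begin{equation}\label{eq:diff}
r(x)\to p(x)\qquad\text{for $\rho$-almost every }x.
\end{equation}
On $\cD$ this is continuity of the measure $P$. Off $\cD$ it is Lebesgue's differentiation theorem \cite[Theorem 7.14]{Rudin}: for almost every $x$, the ratio $P(I)/|I|$ tends to the density of the absolutely continuous part of $P$ as the interval $I\ni x$ shrinks to $x$.

\subsection{White L\'evy Noises}

A white L\'evy noise $X$ is the generalized derivative of a L\'evy process $L_t=\int_0^tX(s)\ud s$. This process has independent, stationary increments, and
\begin{equation}\label{eq:LK}
\bE\,\ue^{\mathrm{j}\omega L_t}
=\exp\left\{t\left(\mathrm{j}\mu\omega-\frac{\sigma^2\omega^2}{2}
+\int\big(\ue^{\mathrm{j}\omega a}-1-\mathrm{j}\omega a\mathbf{1}_{|a|<1}\big)\ud\nu(a)\right)\right\}.
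\end{equation}
The L\'evy measure $\nu$, written $\mathrm{d}V$ in \cite{GAG}, has no mass at $0$. We keep the notation $X_0=L_1$ of that paper, and we use the following classical fact.

\begin{theorem}[Doeblin; see {\cite[Theorem 27.4]{Sato}}]\label{thm:atom}
If the law of $X_0$ has an atom, then $\sigma=0$ and $\lambda:=\nu(\bR)<\infty$.
\end{theorem}

In that situation, put $b=\mu-\int_{|a|<1}a\ud\nu(a)$. Expanding the exponential in \eqref{eq:LK} shows that $L_t-bt$ has the compound Poisson law
\begin{equation}\label{eq:series}
P_t=\ue^{-\lambda t}\sum_{k\geq0}\frac{t^k}{k!}\,\nu^{*k},\qquad \nu^{*0}=\delta_0.
\end{equation}
When $b=0$, the noise is called \emph{impulsive Poisson}, with rate $\lambda$ and amplitude $A\sim\nu/\lambda$.

\section{Main Results}\label{sec:main}

\subsection{Compressibility via Quantization}

The integrals of $X$ over consecutive intervals of length $1/n$ are independent copies of $L_{1/n}$. The quantization entropy per unit time is therefore
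\begin{equation*}
\cH_{m,n}(X)=n\,\rH\big([L_{1/n}]_m\big).
\end{equation*}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ be a non-deterministic white L\'evy noise with $\rH([X_0]_1)<\infty$. In each case below, the stated limit holds for a suitable function $m(n)$.
\begin{enumerate}
\item If $X_0$ is discrete and $\rH(X_0)<\infty$, then \eqref{eq:formD} holds with
\begin{equation*}
\zeta(n)=\lambda\log n+\lambda+\rS(\nu).
\end{equation*}
\item If $X_0$ is discrete-continuous and $\rS(X_0)$ is well-defined, then $\lambda_c:=d(\nu)>0$, and \eqref{eq:formC} holds with
\begin{equation*}
\kappa(n)=n\big(1-\ue^{-\lambda_c/n}\big),\qquad
\zeta(n)=\frac{\lambda\log n+\lambda+\rS(\nu)}{\lambda_c}.
\end{equation*}
\item If every $L_{1/n}$ is continuous with well-defined differential entropy, then \eqref{eq:formC} holds with $\kappa(n)=n$ and $\zeta(n)=\rh(L_{1/n})$, and $\zeta$ is non-increasing.
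\end{enumerate}
In the first two cases, $\nu$ is admissible and $\rS(\nu)$ is well-defined.
\end{theorem}

The theorem is proved in Section \ref{prf:main}.

\begin{remark}
Theorem \ref{thm:main} contains all of \cite[Theorem 6]{GAG}.

As for the hypotheses, in the discrete case $\rH([X_0]_1)\leq\rH(X_0)$. In the discrete-continuous case, \cite{GAG} assumes that $\rH([X_0]_1)$, $\rH(X_{0,D})$ and the differential entropy of the continuous part of each $L_{1/n}$ are well-defined. By \eqref{eq:mixed}, the instance $n=1$ gives our assumption. The further conditions in \cite{GAG} on the entropies of $A$, and on $(\sigma,\nu)$ in the continuous case, are not needed.

As for the conclusions, $\lambda_c$ is the number $\lambda(1-\alpha)$ of \cite{GAG}, so the functions $\kappa$ agree. In the first two cases $\zeta(n)/\log n$ has a finite positive limit. Replacing finitely many values $\zeta(n)$ by $\log n$ does not affect \eqref{eq:formC} or \eqref{eq:formD}, and it yields $c_1\log n\leq\zeta(n)\leq c_2\log n$ for all $n$, with $0<c_1\leq c_2<\infty$. Deterministic noises have $\cH_{m,n}=0$; they are excluded in \cite{GAG} as well, since $A$ is undefined for them.
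\end{remark}

\subsection{Special Cases}

The same tools give explicit choices of $m(n)$. The two results below are not used in the proof of Theorem \ref{thm:main}. For them we recall that Gibbs' inequality, with weights proportional to $(1+|k|)^{-2}$ on the integers, gives
\begin{equation}\label{eq:gibbs}
\rH([Y]_1)\leq C+2\,\bE\log(1+|Y|)
\end{equation}
with an absolute constant $C$. If this logarithmic moment is finite and $Y$ has a bounded pdf, then $\rh(Y)$ is well-defined \cite[Proposition 3.3]{FFH}.

\begin{theorem}\label{thm:poisson}
In the first two cases of Theorem \ref{thm:main}, one may take any $m(n)\to\infty$ such that $\nu\big([-1/m(n),1/m(n)]\big)\log n\to0$.
\end{theorem}

The proof is in Section \ref{prf:poisson}. For example, let $A$ have a bounded pdf and a finite moment of some positive order. Then $X_0$ has a finite logarithmic moment, a single atom, and a continuous part with bounded pdf, so the second case applies. Any $m(n)$ with $m(n)/\log n\to\infty$ is allowed, and $\zeta(n)=\log n+1+\rh(A)-\log\lambda$. This recovers \cite[Theorem 8]{GAG}.

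\begin{theorem}\label{thm:stable}
Let $X$ be a non-deterministic stable noise of index $\alpha\in(0,2]$. Let $X'$ be zero, or an independent impulsive Poisson noise with $\bE\log(1+|A|)<\infty$. If $m(n)/n^{1/\alpha}\to\infty$, then $X+X'$ satisfies \eqref{eq:formC} with $\kappa(n)=n$ and $\zeta(n)=\rh(X_0)-\frac1\alpha\log n$.
\end{theorem}

This recovers \cite[Theorems 7 and 9]{GAG}. The proof is in Section \ref{prf:stable}.

\subsection{Comparison and Discussion}

The proof in \cite{GAG} starts from R\'enyi's theorem for mixtures, which it quotes, and bounds the terms of \eqref{eq:mixed} one at a time. This requires lemmas on sums of discrete-continuous variables, three auxiliary jump counts, upper and lower bounds for the continuous part, and a maximum-entropy estimate for the discrete part. Lemma \ref{lem:small} replaces all of these estimates. We know of no other proof of the two cases with atoms in this generality.

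In the continuous case, the reduction to R\'enyi's theorem is already short in \cite{GAG} and \cite[Corollary 3.7]{FFH}, and we keep it. In particular, the rounding argument and the conditioning argument in Section \ref{prf:main} come from \cite{GAG}. Lemma \ref{lem:renyi} is R\'enyi's theorem, with uniformity in the shift. We prove it for all three types at once, so the main theorem does not rest on any quoted result about quantization.

Several other ingredients have precedents. Entropy relative to a general reference measure is studied by Csisz\'ar \cite{Csiszar}, and for mixed laws in \cite{Nair,Vigneaux}. Lebesgue's differentiation theorem is applied to quantization in \cite{Koch}, and Vitali's theorem to the convergence of entropies in \cite{Godavarti}. Controlling a logarithm through the mean of a likelihood ratio is familiar from the sandwich argument of Algoet and Cover \cite{Algoet}. The convergence of $p_t/t$ to the L\'evy density is classical; see \cite{RW}. Finally, $\lambda+\rS(\nu)$ is the marked version of McFadden's entropy rate $\lambda-\lambda\log\lambda$ of a Poisson point process \cite{McFadden}.

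\section{Some Useful Lemmas}\label{sec:lemmas}

\subsection{Poisson White Noises}

The first lemma handles the limit in time.

\begin{lemma}\label{lem:small}
Let $P_t$ be given by \eqref{eq:series}. Suppose that $P_1$ is admissible and $\rS(P_1)$ is well-defined. Then the same is true of $\nu$ and of $P_t$ for $0<t\leq1$. Moreover, $d(P_t)=1-\ue^{-t\,d(\nu)}$, and
\begin{equation}\label{eq:small}
\frac{\rS(P_t)}{t}=\lambda\log\frac1t+\lambda+\rS(\nu)+o(1)\qquad\text{as }t\to0.
\end{equation}
\end{lemma}

The proof is in Section \ref{prf:small}.

\subsection{Amplitude Quantization}

The second lemma handles the limit in amplitude.

\begin{lemma}\label{lem:renyi}
Let $Y$ have an admissible law $P$, with $\rH([Y]_1)<\infty$ and $\rS(Y)$ well-defined. Along any sequence of pairs $(m,c)$ with $m\to\infty$, we have $\log r(Y)\to\log p(Y)$ in $L^1$. Consequently, uniformly in $c$,
\begin{equation}\label{eq:renyi}
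\lim_{m\to\infty}\Big(\rH([Y+c]_m)-d(Y)\log m\Big)=\rS(Y).
\end{equation}
\end{lemma}

The proof is in Section \ref{prf:renyi}.

\section{Proofs}\label{sec:proofs}

The complete proof of the main theorem consists of Sections \ref{prf:main}, \ref{prf:small} and \ref{prf:renyi}.

\subsection{Proof of Theorem \ref{thm:main}}\label{prf:main}

Fix $n$, and write $X_0=L_{1/n}+W$ with $W$ independent of $L_{1/n}$. Since $[L_{1/n}]_1+[W]_1-[X_0]_1\in\{-1,0,1\}$,
\begin{equation*}
\rH([L_{1/n}]_1)=\rH\big([L_{1/n}]_1\,\big|\,[W]_1\big)\leq\rH([X_0]_1)+\log3<\infty.
\end{equation*}
The law of $L_{1/n}$ is admissible and $\rS(L_{1/n})$ is well-defined. This is assumed in Case 3, and it follows from Theorem \ref{thm:atom} and Lemma \ref{lem:small} in Cases 1 and 2. By Lemma \ref{lem:renyi}, we can therefore choose $m(n)$ such that
\begin{equation}\label{eq:choose}
\big|\cH_{m,n}(X)-n\,d(L_{1/n})\log m-n\,\rS(L_{1/n})\big|\leq\frac1n
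\qquad\text{for all }m\geq m(n).
\end{equation}

\textbf{Cases 1 and 2:} Put $\lambda_c=d(\nu)$ and $\kappa(n)=n(1-\ue^{-\lambda_c/n})$. Lemma \ref{lem:small} with $t=1/n$ turns \eqref{eq:choose} into
\begin{equation}\label{eq:unified}
\cH_{m,n}(X)=\kappa(n)\log m+\lambda\log n+\lambda+\rS(\nu)+o(1),
\end{equation}
uniformly in $m\geq m(n)$. Recall that $d(X_0)=1-\ue^{-\lambda_c}$. In Case 1 this forces $\lambda_c=0$, and \eqref{eq:unified} is \eqref{eq:formD}. In Case 2 it forces $\lambda_c>0$, and dividing \eqref{eq:unified} by $\kappa(n)=\lambda_c+O(1/n)$ gives \eqref{eq:formC}.

\textbf{Case 3:} Here $d(L_{1/n})=1$ and $\rS(L_{1/n})=\rh(L_{1/n})$, so dividing \eqref{eq:choose} by $n$ gives \eqref{eq:formC}. Since conditioning does not increase entropy and the increments are independent,
\begin{equation*}
\rh(L_{1/n})\geq\rh\big(L_{1/n}\,\big|\,L_{1/n}-L_{1/(n+1)}\big)=\rh(L_{1/(n+1)}).
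\end{equation*}
Thus $\zeta$ is non-increasing. \qed

\subsection{Proof of Theorem \ref{thm:poisson}}\label{prf:poisson}

It suffices to prove \eqref{eq:unified} along an arbitrary sequence $m=m_n\geq m(n)$. Put $t=1/n$, use the cells with shift $c=bt$, and let $\nu_t$ be the restriction of $P_t/t$ to $\bR\setminus\{0\}$. By \eqref{eq:series}, $\nu_t$ and $\nu$ have densities $w_t$ and $w$ with respect to $P_1$ that satisfy
\begin{equation*}
0\leq w_t,w\leq\ue^\lambda,\qquad |w_t-w|\leq(\lambda+1)\ue^\lambda t.
\end{equation*}
Hence $\nu_t(I(0))=o(1/\log n)$ and $n\big(1-P_t(I(0))\big)=\lambda+o(1/\log n)$. In particular, $n\,\eta(P_t(I(0)))\to\lambda$ and $\eta(\nu_t(I(0)))\to0$. Applying \eqref{eq:product} to $P_t(I)=t\,\nu_t(I)$ on the remaining cells, we get
\begin{equation}\label{eq:cells}
\cH_{m,n}(X)=n\sum_I\eta(P_t(I))=\lambda+\lambda\log n+\sum_I\eta(\nu_t(I))+o(1).
\end{equation}

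Let $Y=X_0-b$, which has law $P_1$ and satisfies $\rH([Y]_1)\leq\rH([X_0]_1)+\log2$. Let $p_1$ and $r$ be its density and quantized density, and put $a_n(x)=\nu_t(I(x))/P_1(I(x))$. Since $d(\nu_t)=\kappa(n)$, a second use of \eqref{eq:product} gives
\begin{equation*}
\sum_I\eta(\nu_t(I))-\kappa(n)\log m=\bE\,\eta(a_n(Y))-\bE\big[w_t(Y)\log r(Y)\big].
\end{equation*}
We have $0\leq a_n(Y)\leq\ue^\lambda$, and \eqref{eq:diff} for $\nu$ and $P_1$ shows that $a_n(Y)\to w(Y)$ almost surely. By bounded convergence and Lemma \ref{lem:renyi}, the right-hand side tends to
\begin{equation*}
\bE\big[\eta(w(Y))-w(Y)\log p_1(Y)\big]=\int\eta(wp_1)\ud\rho=\rS(\nu).
\end{equation*}
Together with \eqref{eq:cells}, this proves \eqref{eq:unified}. \qed

\subsection{Proof of Theorem \ref{thm:stable}}\label{prf:stable}

The stable variable $X_0$ has a bounded pdf and finite moments of every positive order below $\alpha$, and $n^{1/\alpha}L_{1/n}$ is distributed as a translate of $X_0$ \cite[Chapter 1]{ST}. In particular, Lemma \ref{lem:renyi} applies to $X_0$. Put $M=m/n^{1/\alpha}$, which tends to infinity uniformly in $m\geq m(n)$, and $W=n^{1/\alpha}\int_0^{1/n}X'(s)\ud s$. Rescaling gives
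\begin{equation*}
\tfrac1n\cH_{m,n}(X+X')=\rH([Z]_M),\qquad Z=X_0+c+W,
\end{equation*}
for some constant $c$. We may reduce $c$ modulo $1/M$, so that $0\leq c\leq1$. Conditioning on $W$ and using the uniformity in \eqref{eq:renyi}, we obtain $\rH([Z]_M)\geq\log M+\rh(X_0)-o(1)$.

For the reverse bound, let $B$ be the event that $X'$ has an impulse in $[0,1/n]$. Its probability $\delta$ is at most $\lambda/n$, where $\lambda$ is the rate of $X'$. A unit interval meets at most $3M$ cells, so
\begin{equation*}
\rH([Z]_M)\leq\eta(\delta)+\eta(1-\delta)+(1-\delta)\rH([X_0+c]_M)+\delta\log(3M)+\delta\,\rH([Z]_1\,|\,B).
\end{equation*}
The last term is absent if $X'=0$. Otherwise it tends to zero by \eqref{eq:gibbs}, because subadditivity of $\log(1+|x|)$ gives
\begin{equation*}
\bE\big[\mathbf{1}_B\log(1+|Z|)\big]\leq\frac\lambda n\Big(\bE\log(2+|X_0|)+\frac{\log n}{\alpha}+\bE\log(1+|A|)\Big).
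\end{equation*}
By \eqref{eq:renyi}, the other terms add up to $\log M+\rh(X_0)+o(1)$. \qed

\subsection{Proof of Lemma \ref{lem:small}}\label{prf:small}

Let $\cD$ be the set of atoms of $P_1$, which contains $0$. By \eqref{eq:series}, $\nu^{*k}\leq k!\,\ue^\lambda P_1$, so each $\nu^{*k}$ has a $\rho$-density $v_k$. Hence $\nu$ and $P_t$ are admissible, and $P_t$ has the density
\begin{equation*}
p_t=\ue^{-\lambda t}\sum_{k\geq0}\frac{t^k}{k!}\,v_k .
\end{equation*}
A convolution with an absolutely continuous factor is absolutely continuous, so the atoms of $\nu^{*k}$ have total mass $(\lambda-d(\nu))^k$. Summing over $k$ gives $1-d(P_t)=\ue^{-t\,d(\nu)}$.

The term $v_0$ vanishes off the origin. Therefore, for $\rho$-almost every $x\neq0$ and all $0<t\leq1$,
\begin{equation*}
\frac{p_t(x)}{t}=\ue^{-\lambda t}\sum_{k\geq1}\frac{t^{k-1}}{k!}\,v_k(x)\leq\ue^\lambda p_1(x),
\qquad \lim_{t\to0}\frac{p_t(x)}{t}=v_1(x).
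\end{equation*}
Write $p_t/t=s\,p_1$ with $0\leq s\leq\ue^\lambda$. By \eqref{eq:product}, off the origin,
\begin{equation*}
|\eta(p_t/t)|\leq\ue^\lambda|\eta(p_1)|+p_1\max_{0\leq s\leq\ue^\lambda}|\eta(s)|.
\end{equation*}
The right-hand side is $\rho$-integrable by assumption. Since $v_1(0)=0$, dominated convergence shows that $\rS(\nu)$ is well-defined and that $\int_{x\neq0}\eta(p_t/t)\ud\rho\to\rS(\nu)$.

Now apply \eqref{eq:product} to $p_t=t\cdot(p_t/t)$. It follows that $\rS(P_t)$ is well-defined and
\begin{equation*}
\frac{\rS(P_t)}{t}=\frac{1-p_t(0)}{t}\log\frac1t+\frac{\eta(p_t(0))}{t}+\int_{x\neq0}\eta(p_t/t)\ud\rho .
\end{equation*}
From $v_0(0)=1$, $v_1(0)=0$ and $v_k(0)\leq\lambda^k$ we get $p_t(0)=1-\lambda t+O(t^2)$. The first two terms are thus $\lambda\log\frac1t+o(1)$ and $\lambda+o(1)$, which proves \eqref{eq:small}. \qed

\subsection{Proof of Lemma \ref{lem:renyi}}\label{prf:renyi}

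By the definitions of $r$ and $\rS$,
\begin{equation*}
\rH([Y+c]_m)-d(Y)\log m=-\bE\log r(Y),\qquad \rS(Y)=-\bE\log p(Y).
\end{equation*}
Since the sequence $(m,c)$ is arbitrary, the uniform limit \eqref{eq:renyi} follows from the $L^1$ convergence. By \eqref{eq:diff}, $\log r(Y)\to\log p(Y)$ almost surely, so it suffices to show that $\log r(Y)$ is uniformly integrable.

Let $q(x)=\Pr\{[Y]_1=[x]_1\}$. The hypotheses say that $\log p(Y)$ and $\log q(Y)$ are integrable. On $\cD$ we have $p\leq r\leq1$. Off $\cD$, the inequality $\log u\leq\sqrt u$ gives $\log q-\sqrt{q/r}\leq\log r\leq\log p+\sqrt{r/p}$. Hence, with all functions evaluated at $Y$, almost surely
\begin{equation}\label{eq:UI}
|\log r|\leq|\log p|+|\log q|+\mathbf{1}_{Y\notin\cD}\sqrt{r/p}+\mathbf{1}_{Y\notin\cD}\sqrt{q/r}.
\end{equation}
The last two terms are bounded in $L^2$, since
\begin{align*}
\bE\Big[\mathbf{1}_{Y\notin\cD}\frac{r(Y)}{p(Y)}\Big]&\leq\int_\bR m\,P(I(x))\ud x=1,\\
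\bE\Big[\mathbf{1}_{Y\notin\cD}\frac{q(Y)}{r(Y)}\Big]&\leq\frac1m\sum_I\max_{x\in I}q(x)\leq\frac{m+2}{m}\leq3.
\end{align*}
The second line uses that each unit interval $\{x:[x]_1=k\}$ meets at most $m+2$ cells, and that the values of $q$ on these unit intervals sum to one. Thus the right-hand side of \eqref{eq:UI} is a fixed integrable variable plus a family bounded in $L^2$, and so it is uniformly integrable. \qed

\section{Conclusion}

The theorem of Ghourchian, Amini and Gohari follows from two pointwise limits: quantized densities converge to the density, and $p_t/t$ converges to the L\'evy density. In both cases the entropy assumptions of the theorem justify passing to the limit under the integral. For noises whose increments have atoms, this determines $\zeta(n)$ up to $o(1)$ and gives an explicit sufficient growth rate for $m(n)$. For a general continuous noise, the argument gives only the existence of $m(n)$.

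\end{document}
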